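# Conjugations on spin 6-manifolds by twisting along 2-spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a closed simply connected spin 6-manifold whose integral cohomology is free and concentrated in even degrees. Let $M$ be a closed orientable 3-manifold whose mod 2 cohomology ring is that of $X$ with degrees halved. Olbermann proved that $X$ has a conjugation with fixed set $M$, provided that $H_1(M;\mathbb Z)$ has no 2-torsion. We give a short proof based on one explicit cut-and-paste operation. The proof does not need the hypothesis on 2-torsion, and it shows that every such $X$ admits a conjugation.

## 1. Introduction

Manifolds and involutions are smooth, $\mathbb F=\mathbb Z/2$, and (co)homology is integral unless stated otherwise.

An involution $\tau$ of $X$ is an action of the group $C$ of order two. Its Borel cohomology has restriction maps
$$\rho:H_C^*(X;\mathbb F)\to H^*(X;\mathbb F),\qquad r:H_C^*(X;\mathbb F)\to H^*(X^\tau;\mathbb F)[u],\qquad \deg u=1 .$$
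Following Hausmann, Holm and Puppe [HHP], $\tau$ is a *conjugation* if $H^{\rm odd}(X;\mathbb F)=0$ and there are an additive section $\sigma$ of $\rho$ and additive isomorphisms $\kappa:H^{2k}(X;\mathbb F)\to H^k(X^\tau;\mathbb F)$ such that
$$r\sigma(x)=\kappa(x)u^k+\text{terms of lower degree in }u\qquad(x\in H^{2k}(X;\mathbb F)).$$
The maps $\sigma$ and $\kappa$ are then multiplicative.

By a *Wall manifold* we mean a closed, oriented, simply connected spin 6-manifold whose cohomology is free and concentrated in even degrees.

**Theorem 1.** *Let $X$ be a Wall manifold and $M$ a closed orientable 3-manifold. Suppose there is a ring isomorphism $H^*(X;\mathbb F)\to H^*(M;\mathbb F)$ that halves degrees. Then $X$ has a conjugation whose fixed set is diffeomorphic to $M$.*

**Theorem 2.** *(a) Every closed connected orientable 3-manifold is the fixed set of a conjugation on some Wall manifold. (b) Every Wall manifold admits a conjugation.*

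### Previous results

Olbermann [O1] realized every closed connected orientable 3-manifold as the fixed set of a conjugation on some simply connected spin 6-manifold, possibly with odd torsion in its homology. In [O2, Theorems 1.3 and 1.4] he proved Theorems 2(a) and 1 when $H_1(M)$ has no 2-primary torsion. He deduced Theorem 2(b) when $x^2$ is divisible by 2 for all $x\in H^2(X)$, and asked whether this restriction is necessary.

His proof applies modified surgery to the quotient of the complement of the fixed set. It requires twisted spin bordism groups in dimensions 5 and 6, an analysis of an intersection form over $\mathbb Z[C]$, a surgery obstruction group, and a spectral sequence computation of a bordism transfer.

I know of no other proof in that generality. Homotopy $\mathbb{CP}^3$'s were treated earlier by Dovermann, Masuda and Schultz [DMS]. Olbermann remarks in [O3] that equivariant surgery gives a shorter proof for $X=S^6$.

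### What is new

We remove the torsion hypothesis, which answers the question in [O2], and we use none of the machinery just listed.

Our only operation is to cut out an invariant $S^2\times D^4$ and reglue it by the quaternionic map $(v,q)\mapsto(qvq^{-1},q)$. On the fixed set this is a half-integral Dehn surgery. On the 6-manifold it adds $a^3$ to the cubic form and $4a$ to the Pontryagin form, where $a$ is the class of the 2-sphere. Starting from a connected sum of copies of $S^2\times S^4$, we twist until the fixed set is $M$. We then correct the 6-manifold by pairs of twists that cancel on the fixed set.

The 3-dimensional ingredient, Lemma 3, is a form of a theorem of Benedetti and Marin [BM]; see also [K, Theorem 2.5]. We include a short proof. The idea of changing a real locus by surgeries that are trivial mod 2 appears in their work and in Kollár's work on the Nash conjecture.

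### Results used

For a Wall manifold $X$ and $x,y,z\in H^2(X)$, put
$$\mu_X(x,y,z)=\langle xyz,[X]\rangle,\qquad c_X(x)=\mu_X(x,x,x),\qquad p_X(x)=\langle p_1(X)x,[X]\rangle .$$
Write $I(X)=(c_X,p_X)$. The cubic form $c_X$ determines $\mu_X$ by polarization.

Besides textbook topology, we use three classical theorems.

**(W)** (Wall [W, Theorem 5].) Two Wall manifolds are diffeomorphic if some isomorphism of their second cohomology groups preserves $I$. Every Wall manifold satisfies
$$p_X(x)\equiv 4c_X(x)\pmod{24},\qquad \mu_X(x,x,y)\equiv\mu_X(x,y,y)\pmod 2 .$$

**(LW)** (Lickorish [L], Wallace [Wa].) Every closed connected oriented 3-manifold is obtained by integral surgery on a framed link in $S^3$.

**(B)** (Borel; see [Br, Chapter VII, §1].) If an involution of a closed manifold $Y$ satisfies $\dim H^*(Y;\mathbb F)=\dim H^*(Y^\tau;\mathbb F)$, then $\rho$ is surjective and $r$ is injective.

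As in [O2], the non-equivariant classification (W) serves to recognize the manifold that has been constructed.

## 2. Half-integral surgery

A Dehn surgery on a knot in a closed oriented 3-manifold is *half-integral* if the old and new meridians have intersection number $\pm2$ on the boundary torus. The two meridians then agree mod 2, so $H_1(\,\cdot\,;\mathbb F)$ is unchanged. The surgery is undone by a half-integral surgery on the *dual knot*, which is the core of the new solid torus.

Write $M\sim M'$ if a finite sequence of half-integral surgeries turns $M$ into $M'$. This is an equivalence relation, and it is compatible with connected sums.

**Lemma 3.** *Every closed connected oriented 3-manifold satisfies $M\sim\#^n(S^1\times S^2)$ for some $n\ge0$. The empty sum is $S^3$.*

*Proof.* Let $U_m$ be the result of $m$-surgery on the unknot. The slopes $m$ and $m+2$ have intersection number $\pm2$, so $U_m\sim U_{m+2}$. Thus each $U_m$ is equivalent to $U_0=S^1\times S^2$ or to $U_1=S^3$.

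By (LW), $M$ is surgery on a framed link $L$. Add a distant unknot with framing 1, which does not change $M$. The mod 2 linking form is now diagonalizable. Indeed, a symmetric form over $\mathbb F$ is an orthogonal sum of rank one forms and hyperbolic planes $H$, and $H\oplus\langle1\rangle\cong\langle1\rangle^{\oplus3}$. Handle slides realize all elementary changes of basis. So we may assume that distinct components of $L$ have even linking number.

We induct on the number of components of such a link. The empty link gives $S^3$. Otherwise choose a component $K$, and let $M_0$ be the result of surgery on $L_0=L\setminus K$.

A connected Seifert surface for $K$, transverse to $L_0$, meets each component of $L_0$ in an even number of points. Remove these points in consecutive pairs by adding tubes along disjoint arcs of $L_0$. Then take the boundary connected sum with a small standard Möbius band, which changes $L$ only by an isotopy. We obtain a connected nonorientable surface $F\subset S^3\setminus L_0$ with boundary $K$, and we regard it as lying in $M_0$.

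The surface $F$ is a disc with crosscaps. Choose thin disjoint solid tori around the core circles of the crosscaps, each meeting $F$ in a Möbius band. The boundary of each band runs twice along its solid torus. So the surgeries that make these boundary curves into meridians are half-integral. They produce a manifold $M_1\sim M_0$.

Replacing the Möbius bands by the new meridian discs shows that $K$ bounds an embedded disc in $M_1$. Hence surgery on the framed knot $K\subset M_1$ gives $M_1\#U_m$ for some $m$. The half-integral surgeries were disjoint from $K$, so
$$M\sim M_1\#U_m\sim M_0\#U_m .$$
The induction hypothesis applies to $M_0$. ∎

## 3. A criterion for conjugations

Give $S^2$ the reflection in its equator, and let $\tau$ be an involution of $X$ with connected nonempty fixed set $M$. A *real sphere* is an equivariant map $S^2\to X$. Equivalently, it is the double of a map $d:(D^2,S^1)\to(X,M)$. The homology classes of real spheres form a subgroup of $H_2(X)$, namely the image of the homomorphism
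$$\pi_2(X,M)\to H_2(X),\qquad [d]\mapsto[d-\tau d].$$

**Definition.** A Wall manifold $X$ with an involution is *admissible* if

1. its fixed set $M$ is a connected orientable 3-manifold with $\dim H_1(M;\mathbb F)=\operatorname{rank}H_2(X)$;
2. every class in $H_2(X)$ is represented by a real sphere.

**Example.** Complex conjugation on $S^{2k}\subset\mathbb C^k\times\mathbb R$ has fixed set $S^k$. Form the equivariant connected sum, at fixed points,
$$Y_n=\#^n(S^2\times S^4),\qquad Y_0=S^6 .$$
Its fixed set is $\#^n(S^1\times S^2)$, and $H_2(Y_n)$ is generated by real spheres $S^2\times\{\mathrm{pt}\}$. So $Y_n$ is admissible.

**Lemma 4.** *The involution of an admissible manifold $X$ is a conjugation. In particular, $H^*(X;\mathbb F)$ and $H^*(M;\mathbb F)$ are isomorphic as rings by a map that halves degrees.*

*Proof.* Use coefficients in $\mathbb F$. Condition 1 and Poincaré duality give $\dim H^{2k}(X)=\dim H^k(M)$ for all $k$, so (B) applies. For $\xi\in H_C^{2k}(X)$, write
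$$r\xi=\sum_i\xi_iu^{2k-i},\qquad \xi_i\in H^i(M).$$
Call $\xi$ *normalized* if $\xi_i=0$ for $i<k$.

By induction on $k\le3$, we construct a linear section $\sigma$ of $\rho$ on $H^{2k}(X)$, with normalized values, such that $\kappa(x)=(\sigma x)_k$ defines a bijection onto $H^k(M)$. Start with $\sigma(1)=1$. For $k>0$, lift a basis of $H^{2k}(X)$ through $\rho$. Normalize each lift by subtracting suitable terms $u^{2k-2i}\sigma(y_i)$ with $y_i\in H^{2i}(X)$, successively for $i=0,\dots,k-1$. This is possible because $\kappa$ is onto in lower degrees.

It remains to show that $\kappa(x)\neq0$ for $0\ne x\in H^{2k}(X)$.

* For $k=1$, condition 2 gives a real sphere $f$ with $f^*x\ne0$. Then $f^*\sigma x\neq0$ in $H_C^2(S^2)$. Its restriction to the equator is $(f|_{S^1})^*\kappa(x)\,u$, and this is nonzero by (B) applied to $S^2$.
* For $k=2$, choose $y\in H^2(X)$ with $xy\ne0$. Since $r$ is injective and $\dim M=3$, we have $0\ne r(\sigma x\cdot\sigma y)=\kappa(x)\kappa(y)u^3$.
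* For $k=3$, we have $0\ne r\sigma x=\kappa(x)u^3$.

So $\tau$ is a conjugation.

For completeness, here is the proof of multiplicativity (compare [HHP]). For homogeneous $x,y$ of total degree $2k$, the class $\sigma(xy)-\sigma x\cdot\sigma y$ is normalized and lies in $\ker\rho$. By Leray–Hirsch it has the form $\sum_{i<k}u^{2k-2i}\sigma(y_i)$. The least $i$ with $y_i\neq0$ would give it a nonzero component $\kappa(y_i)\in H^i(M)$, contrary to normalization. So $\sigma$ is multiplicative, and hence so is $\kappa$. ∎

Let $X$ be admissible. Say that a knot $K\subset M$ *carries* $a\in H_2(X)$ if $a$ is represented by a real sphere that maps the equator diffeomorphically onto $K$. We need three observations.

**(C1)** *Every knot carries some class.* It bounds a singular disc, since $X$ is simply connected.

**(C2)** *Every class is carried by some knot.* Use condition 2, and homotope the boundary loop of the disc $d$ in $M$ to an embedding.

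**(C3)** *If $K$ carries $a$, then it carries $a+2b$ for every $b\in H_2(X)$.* Condition 2 implies that $\tau_*=-1$ on $H_2(X)$. Adding $b\in H_2(X)\cong\pi_2(X)$ to the interior of $d$ therefore changes the class of its double by $b-\tau_*b=2b$.

## 4. The twist

Write the quaternions as $\mathbb H=\mathbb C\oplus\mathbb Cj$, and let $\iota$ be the algebra automorphism
$$\iota(q)=iqi^{-1},\qquad\text{that is,}\qquad \iota(z+wj)=z-wj .$$
Take the unit sphere $S^2\subset\operatorname{Im}\mathbb H$ and the unit disc $D^4\subset\mathbb H$. Give
$$N=S^2\times D^4\quad\text{the involution}\quad (v,q)\mapsto(-\iota v,\iota q).$$
On $S^2$ this is the reflection in the equator $\{wj:|w|=1\}$. The fixed set of $N$ is the solid torus
$$T=\{(wj,z): w,z\in\mathbb C,\ |w|=1,\ |z|\le1\}.$$
On $\partial T$, let $m$ be the meridian $z\mapsto(j,z)$ and $\ell$ the longitude $w\mapsto(wj,1)$.

Define a diffeomorphism of $\partial N=S^2\times S^3$ by
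$$g(v,q)=(qvq^{-1},q).$$
It is equivariant because $\iota$ is an algebra automorphism. On $\partial T$ it is $(wj,z)\mapsto(z^2wj,z)$, so
$$g_*(m)=m+2\ell. \tag{1}$$

The manifold $P=N\cup_gN$ is the bundle over $S^4$ associated with the Hopf bundle $S^7\to S^4$, with fibre the adjoint orbit $S^2=S^3/S^1$. Hence $P\cong S^7/S^1=\mathbb{CP}^3$, and the fibres are projective lines. Let $h\in H^2(P)$ take the value 1 on $S^2$, and orient $P$ so that $\langle h^3,[P]\rangle=1$. Since $p_1(P)=4h^2$, we have
$$c_P(th)=t^3,\qquad p_P(th)=4t\qquad(t\in\mathbb Z). \tag{2}$$
Orient $N$ as the first of the two pieces of $P$.

**Lemma 5.** *Let $X$ be admissible, and let $K\subset M$ be a knot carrying $a$. For any framing of $K$ in $M$, there is an equivariant, orientation-reversing embedding $e:N\to X$ such that $e_*[S^2]=a$ and $e|_T$ is a tubular neighbourhood of $K$ with that framing.*

*Proof.* We first make the real sphere an embedding. Choose an invariant metric, and a unit vector field $V$ along $K$ normal to $M$. Since $d\tau(V)=-V$, the map $(s,t)\mapsto\exp_{K(s)}(tV(s))$, for small $|t|$, is an equivariant embedding of an annulus. Homotope the disc $d$, relative to its boundary, so that it agrees with the half $t\ge0$ of this annulus near the boundary.

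Now use general position, keeping $d$ fixed near the boundary. Since $2+3<6$, we can make the interior of $d$ miss $M$. Since $2+2<6$, we can make the interior project to an embedding in the 6-manifold $(X\setminus M)/\tau$. The image disc $D$ then doubles to a smoothly embedded invariant sphere $S=D\cup\tau D$ of class $a$, with $S\cap M=K$.

Next we trivialize the normal bundle $\nu$ of $S$ equivariantly. Over $K$ it splits into eigenbundles $\nu_+\oplus\nu_-$ of $d\tau$, both of rank 2. Here $\nu_+$ is the normal bundle of $K$ in $M$, which is framed. Since $\nu|_D$ is trivial, $\nu_-$ is orientable, and so it can be framed too. The map $\pi_1SO(2)\to\pi_1SO(4)$ is onto, so we can choose the framing of $\nu_-$ such that the combined framing extends over $D$.

This gives a trivialization $D\times\mathbb H\cong\nu|_D$ in which $d\tau$ acts over $K$ as $\iota$. Extend it over $\tau D$ by equivariance. Make it smooth by taking a close smooth approximation and averaging over the involution. After rescaling, the exponential map gives an equivariant embedding $e$ with the required class and framing.

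If $e$ preserves orientation, precompose it with $(v,z+wj)\mapsto(v,z+\bar wj)$. This map is equivariant, reverses orientation, and fixes $T$ and $S^2\times\{0\}$ pointwise. ∎

Regard $a\in H_2(X)$ as a linear function on $H^2(X)$, so that $a^3$ is a cubic form. Put
$$\theta(a)=(a^3,4a).$$

**Proposition 6.** *Let $X$ be admissible with fixed set $M$. Let $K\subset M$ carry $a$, and let $M'$ be the result of any half-integral surgery on $K$. Then there is an admissible $X'$ with fixed set $M'$, and an identification $H_2(X')=H_2(X)$, such that*
$$I(X')=I(X)+\theta(a).$$
*Moreover, the dual knot $K'\subset M'$ carries $a$.*

*Proof.* Suitably oriented, the surgery slope is an odd multiple of the meridian plus twice a longitude. It therefore equals $m+2\ell$ for a suitable framing of $K$. Take $e$ from Lemma 5 for this framing, and put
$$E=X\setminus\operatorname{int}e(N),\qquad X'=E\cup_{e\circ g}N .$$
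The gluing is equivariant, so $X'$ has a smooth involution. By (1), its fixed set is $M'$. Orient $X'$ compatibly with $E$.

*$X'$ is a Wall manifold.* Up to homotopy, each of $X$ and $X'$ is obtained from $E$ by attaching a 4-cell and a 6-cell. So the inclusions of $E$ induce isomorphisms on $\pi_1$, on $H_2$, and on $H^2$ with any coefficients. This gives the identification $H_2(X')=H_2(X)$, and shows that $X'$ is simply connected and spin. Since $H_2(X')$ is free, Poincaré duality and universal coefficients show that all its homology is free. Finally, $\chi(X')=\chi(X)$ forces $H_3(X')=0$.

*$X'$ is admissible.* Condition 1 holds because half-integral surgery preserves $H_1(\,\cdot\,;\mathbb F)$. For condition 2, take any disc $(D^2,S^1)\to(X,M)$. By general position, move its boundary off $K$ within $M$, and then move its interior off $e(S^2\times\{0\})$. Push the disc radially into $E$; this keeps its boundary in $M$. Thus every class is represented by a real sphere in $E\subset X'$.

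*$K'$ carries $a$.* The core $S^2\times\{0\}$ of the new copy of $N$ is a real sphere with equator $K'$. It is homotopic to $S^2\times\{1\}$, on which $g$ is the identity. So its class is $a$.

*The invariants.* Glue $X\times[0,1]$ to $P\times[0,1]$ by identifying $e(N)\times\{1\}$ with the first piece $N\times\{1\}$ of $P\times\{1\}$, and round the corners. Since $e$ reverses orientation, the result is an oriented bordism $Z$ from $X\sqcup P$ to $X'$.

For $x\in H^2(X)$, the classes $x$ and $a(x)h$ agree on $N$. By Mayer–Vietoris they extend to a class $\tilde x\in H^2(Z)$. Its restriction to $X'$ is the class identified with $x$, as one sees by restricting further to $E$. The classes $\tilde x^3$ and $p_1(Z)\tilde x$ evaluate to zero on $[\partial Z]$. With (2), this gives
$$c_{X'}(x)=c_X(x)+a(x)^3,\qquad p_{X'}(x)=p_X(x)+4a(x).\qquad\blacksquare$$

**Corollary 7.** *Let $X$ be admissible with fixed set $M$, and let $a,a'\in H_2(X)$ be congruent mod 2. Then there is an admissible $X''$ with fixed set $M$, and an identification $H_2(X'')=H_2(X)$, such that*
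$$I(X'')=I(X)+\theta(a)+\theta(a').$$

*Proof.* By (C2), some knot carries $a$. Apply Proposition 6 to any half-integral surgery on it. The dual knot carries $a$, and hence also carries $a'$ by (C3). Apply Proposition 6 again, to the dual knot, the class $a'$, and the surgery that restores $M$. ∎

## 5. Proofs of the theorems

**Proposition 8.** *Let $X_0$ be admissible with fixed set $M$, and let $X$ be a Wall manifold. Suppose that $\mu_X\equiv\mu_{X_0}\pmod2$ under some isomorphism $H^2(X)\cong H^2(X_0)$. Then $X$ has a conjugation with fixed set diffeomorphic to $M$.*

*Proof.* Identify the two cohomology groups. Let $G$ be the set of finite sums of pairs $\theta(a)+\theta(a')$ with $a\equiv a'\pmod 2$ in $H_2(X_0)$. It is a group, because $\theta(-a)=-\theta(a)$.

It suffices to show that $I(X)-I(X_0)\in G$. Repeated use of Corollary 7 then gives an admissible manifold with fixed set $M$ and invariant $I(X)$. This manifold is diffeomorphic to $X$ by (W), and its involution is a conjugation by Lemma 4.

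For all $a,b,b'\in H_2(X_0)$, the group $G$ contains
$$\begin{aligned}
(2a^3,8a)&=2\theta(a),\\
(6ab^2,0)&=\theta(a+b)+\theta(a-b)-2\theta(a),\\
(12abb',0)&=(6a(b+b')^2,0)-(6ab^2,0)-(6ab'^2,0),\\
(0,24a)&=8\theta(a)-\bigl(\theta(2a)+\theta(0)\bigr).
\end{aligned}$$
Choose a basis $x_i$ of $H^2(X_0)$, with dual basis $a_i$. The integers $\delta_{ijk}=(\mu_X-\mu_{X_0})(x_i,x_j,x_k)$ are even, and
$$c_X-c_{X_0}=\sum_i\delta_{iii}\,a_i^3+3\sum_{i\ne j}\delta_{ijj}\,a_ia_j^2+6\sum_{i<j<k}\delta_{ijk}\,a_ia_ja_k .$$
So the first three identities show that $I(X)-I(X_0)$ is congruent modulo $G$ to a pair $(0,\lambda)$, with $\lambda$ linear.

The congruence $p\equiv4c\pmod{24}$ holds for $I(X)$ and $I(X_0)$ by (W). It holds for every $\theta(a)$ because $t^3\equiv t\pmod6$ for integers $t$. Hence $\lambda$ is divisible by 24, and the fourth identity gives $(0,\lambda)\in G$. ∎

**Proof of Theorem 2(a).** By Lemma 3, $M$ is obtained from the fixed set of some $Y_n$ by a sequence of half-integral surgeries. By (C1) and Proposition 6, each of them is realized by a twist. We obtain an admissible manifold $X_0$ with fixed set $M$, and Lemma 4 applies. ∎

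**Proof of Theorem 1.** The ring isomorphism shows that $M$ is connected. Take the admissible $X_0$ with fixed set $M$ just constructed. Lemma 4 and the hypothesis give an isomorphism of graded rings
$$H^*(X_0;\mathbb F)\cong H^*(X;\mathbb F).$$
The map $GL_n(\mathbb Z)\to GL_n(\mathbb F)$ is onto, since the target is generated by elementary matrices. So the degree 2 part of this isomorphism lifts to an isomorphism $H^2(X_0)\cong H^2(X)$. Under the lift, $\mu_X\equiv\mu_{X_0}\pmod 2$. Apply Proposition 8. ∎

**Proof of Theorem 2(b).** Identify $H^2(X)$ with $H^2(Y_n)$, where $n=\operatorname{rank}H^2(X)$. Choose a basis $x_i$, with dual basis $a_i$. By (W), for any Wall manifold the parity of $\mu(x_i,x_j,x_k)$ depends only on the set $\{i,j,k\}$.

For $J\subset\{1,\dots,n\}$, (C2) and Proposition 6 provide a twist with class $\sum_{i\in J}a_i$. It changes this parity exactly when $\{i,j,k\}\subset J$. Starting from $Y_n$, use such twists to match the parities of $\mu_X$, first on the three-element sets, then on the two-element sets, and finally on the singletons. No step disturbs an earlier one. We obtain an admissible $X_0$ with $\mu_{X_0}\equiv\mu_X\pmod2$, and Proposition 8 applies. ∎
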